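\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,float}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wh}{\widehat{\mathcal{W}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\title{Polynomials in two quadratic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a field $\F$, two polynomials $p,q\in\F[t]$ of degree $2$, and a polynomial $f$ in two noncommuting variables. We determine, up to similarity, all the matrices $f(A,B)$ with $p(A)=q(B)=0$. No assumption is made on $\F$, $p$, $q$ or $f$. De Seguins Pazzis had solved this problem for $A+B$, and for $AB$ when $p(0)q(0)\neq0$.

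We also give a rank criterion for the products $AB$ when exactly one of $p(0)$ and $q(0)$ vanishes. This settles the remaining cases of the product problem.
\end{abstract}

\noindent\emph{AMS Classification:} 15A24; 15A21; 15A23; 16G30.

\smallskip
\noindent\emph{Keywords:} quadratic matrices, noncommutative polynomials, Jordan normal form, quaternion algebras, Smith normal form.

\tableofcontents

\section{Introduction}

\subsection{Notation and terminology}

We fix a field $\F$ and monic polynomials $p,q\in\F[t]$ of degree $2$, and we write $p=t^2-(\tr p)t+p(0)$. Such a polynomial is \textbf{degenerate} when it equals $(t-x)^2$ with $x\in\F$. The companion matrix of a monic polynomial $r$, with ones below the diagonal, is $C(r)$. We put $J_n:=C(t^n)$, the matrix $J_0$ being empty. Matrix units are written $E_{ij}$. We put $\N:=\{0,1,\dots\}$ and $x_+:=\max(x,0)$.

The \textbf{rank sequence} of a nilpotent endomorphism $u$ is $(\rk u^i)_{i\geq0}$. It determines $u$ up to similarity and is additive on direct sums.

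\subsection{The $f$-values problem}

Let $f$ be a polynomial over $\F$ in two noncommuting variables. An \textbf{$f$-value} is a matrix $f(A,B)$, where $A$ and $B$ are square matrices over $\F$ with $p(A)=q(B)=0$. The set of $f$-values is closed under similarity and under direct sums. Our problem is the following:
\begin{center}
Which similarity classes consist of $f$-values?
\end{center}

Earlier work deals with one polynomial $f$ at a time. After contributions by many authors for split $p$ and $q$, de Seguins Pazzis \cite{dSP} solved the problem over every field for $A+B$, and for $AB$ when $p(0)q(0)\neq0$. These results were published in \cite{dSPreg,dSPsum,dSPprod}. The commutator $AB-BA$ was treated over the complex numbers by Drnov\v{s}ek, Radjavi and Rosenthal \cite{DRR} for two idempotents, and by Marcoux, Radjavi and Zhang \cite{MRZ} for two square-zero matrices.

A related problem is to classify the pairs $(A,B)$ themselves. This was done by Bondarenko \cite{Bon} and Ringel \cite{Rin} for $p=q=t^2$, and further cases fall under the theory of clannish algebras \cite{CB,BTCB}; see also the introduction of \cite{Ham}. When $p$ is degenerate, those classifications involve infinitely many families indexed by words, and they do not provide the Jordan form of $f(A,B)$. We shall not use them.

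We solve the $f$-values problem for every $f$.

\begin{theo}\label{main}
Let $\F$, $p$, $q$ and $f$ be arbitrary. A square matrix over $\F$ is an $f$-value if and only if it is similar to a direct sum of blocks, each taken from Table \ref{T1} or from the part of Tables \ref{T2}, \ref{T3} and \ref{T4} that applies to $(p,q,f)$.
\end{theo}

The tables are in Section \ref{results}. Tables \ref{T1} and \ref{T2} list explicit endomorphisms. They suffice for sums and invertible products, and the first one is obtained by the quaternionic method of \cite{dSP}. Most of the work goes into Tables \ref{T3} and \ref{T4}, which give Jordan structures in closed form and have no counterpart in \cite{dSP}. There, an indecomposable $f$-value can have Jordan cells of arbitrarily many different sizes. The tables generate all the $f$-values, but for a particular $f$ some of their blocks may be redundant.

\subsection{The singular products problem}

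The products $AB$ with $p(0)q(0)=0$ were left as an open problem in \cite{dSP}. The case $p(0)=q(0)=0$ is known from work of Ballantine \cite{Bal}, Novak \cite{Nov} and Botha; see \cite{Hat} for a summary. In the other cases, transposing and rescaling reduce the problem to $q(0)\neq0$ and $p\in\{t^2-t,t^2\}$. The answer then takes a simple form, which we prove directly.

\begin{theo}\label{products}
Assume that $q(0)\neq0$, and let $u\in\Mat_n(\F)$.
\begin{enumerate}[(a)]
\item One can write $u=AB$ with $A^2=A$ and $q(B)=0$ if and only if $\rk(u\,q(u))\leq\dim\Ker u$ and, when $q$ is irreducible, $n$ is even.
\item One can write $u=AB$ with $A^2=0$ and $q(B)=0$ if and only if $\rk u\leq n/2$ and, when $q$ is irreducible, the following hold: $n$ is even, and if $\rk u=n/2$ then $\rk u-\rk u^2$ is even.
\end{enumerate}
\end{theo}

Over the complex numbers, the situation of part (a) was treated by Wang \cite{Wang}.

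\subsection{Structure of the article}

Section \ref{algebra} describes the algebra generated by two quadratic elements. Section \ref{values} contains the tables and the proof of Theorem \ref{main}. Theorem \ref{products} is proved in Section \ref{prodsec}. The appendix contains two lemmas on adapted bases.

\section{The algebra generated by two quadratic elements}\label{algebra}

\subsection{Definition and known facts}

Set $\W:=\F\langle a,b\rangle/(p(a),q(b))$ and $h:=f(a,b)\in\W$. The $f$-values are the matrices of $h$ on the finite-dimensional left $\W$-modules, which we simply call \textbf{modules}. Denote by $x_1,x_2$ and $y_1,y_2$ the roots of $p$ and $q$ in an algebraic closure of $\F$, and set
$$\omega:=(\tr q)a+(\tr p)b-ab-ba,\qquad \Theta:=(t-x_1y_1-x_2y_2)(t-x_1y_2-x_2y_1)\in\F[t].$$
We use the following results of \cite[Lemma 1.1 and Section 2]{dSP}, where $\W$ appears as $\W(p,q,t)_{\F[t]}$.
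\begin{enumerate}[(W1)]
\item The element $\omega$ is central and transcendental over $\F$, and $(1,a,b,ab)$ is a basis of $\W$ over $\F[\omega]$. There are a trace $\Tr$ and a norm $N$, with values in $\F[\omega]$, such that $k^2-\Tr(k)k+N(k)=0$ for all $k\in\W$.
\item Let $r\in\F[\omega]$ be monic, irreducible and prime to $\Theta(\omega)$. Then $\W/r\W$ is a quaternion algebra over $\F[\omega]/(r)$. If its norm is non-isotropic, it is a skew field. Otherwise the $\F[\omega]$-algebra $\W/r^n\W$ is isomorphic to $\Mat_2(\F[\omega]/(r^n))$ for all $n\geq1$.
\end{enumerate}

We also need a theorem of Nakayama \cite{Nak}: if the indecomposable projective left and right modules of a finite-dimensional algebra are uniserial, then every finite-dimensional module is a direct sum of quotients of indecomposable projective modules.

\begin{lemma}\label{serial}
Let $\A$ be a finite-dimensional algebra and $\Pi\in\A$ be nilpotent. Assume that $\Pi\A=\A\Pi$ and that $\A/\Pi\A$ is a product of skew fields. Lift the unity of each factor to an idempotent $\varepsilon$ of $\A$. Then every finite-dimensional $\A$-module is a direct sum of modules of the form $\A\varepsilon/\Pi^n\A\varepsilon$.
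\end{lemma}

\begin{proof}
The radical of $\A$ is $\Pi\A$, and the $\A\varepsilon$ are the indecomposable projective modules. Multiplication by $\Pi^n$ maps the simple module $\A\varepsilon/\Pi\A\varepsilon$ onto $\Pi^n\A\varepsilon/\Pi^{n+1}\A\varepsilon$. Since $\A\Pi^n=\Pi^n\A$, the latter is generated by any of its nonzero elements. Hence $\A\varepsilon$ is uniserial. So is $\varepsilon\A$, and Nakayama's theorem applies.
\end{proof}

\subsection{When neither $p$ nor $q$ is degenerate}

\begin{lemma}\label{Pi}
Assume that neither $p$ nor $q$ is degenerate. There is an element $\Pi$ such that $\Pi\W=\W\Pi$, that $\W/\Pi\W$ is a product of fields of total dimension at most $4$, and that $\Pi$ is nilpotent on exactly the same modules as $\Theta(\omega)$.
\end{lemma}

\begin{proof}
Assume first that $p$ and $q$ are inseparable with the same splitting field. Then $\F$ has characteristic $2$, $\Theta=t^2$, and $y_1=\lambda+\mu x_1$ with $\lambda\in\F$ and $\mu\in\F^\times$. Set $\tilde a:=\lambda+\mu a$ and $\Pi:=\tilde a+b$. From $\tilde a^2=b^2$ we get $\tilde a\Pi=\Pi b$, $b\Pi=\Pi\tilde a$ and $\Pi^2=\mu\omega$. Moreover $\W/\Pi\W\simeq\F[t]/(q)$.

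In all other cases, set $\Pi:=ab-ba$. Then
$$\Pi a=(\tr p-a)\Pi,\qquad \Pi b=(\tr q-b)\Pi,\qquad \Pi^2=\Theta(\omega).$$
These identities hold for all $p$ and $q$, and can be checked in the faithful representation
$$a\mapsto\begin{bmatrix}x_1&x_1y_2+x_2y_1-\omega\\0&x_2\end{bmatrix},\qquad b\mapsto\begin{bmatrix}y_1&0\\1&y_2\end{bmatrix}.$$
We have $\W/\Pi\W\simeq\F[t]/(p)\otimes\F[t]/(q)$, and both factors are reduced. If one of them is separable, the tensor product is reduced. Otherwise they are distinct inseparable quadratic extensions, and the tensor product is a field.
\end{proof}

\subsection{When $p=t^2$}\label{model}

Here $\Theta=t^2$. Consider the representation $a\mapsto-\omega E_{12}$, $b\mapsto C(q)$ of $\W$ in $\Mat_2(\F[\omega])$. It maps $\omega$ to $\omega I_2$. Since $(I_2,C(q),E_{12},E_{12}C(q))$ is a basis of $\Mat_2(\F)$, it yields an identification
$$\W=D+\omega\Mat_2(\F[\omega]),\qquad\text{where } D:=\F[b]\subset\Mat_2(\F).$$
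We set
$$R:=\F[[\omega]],\qquad H:=\Mat_2(R),\qquad \Wh:=D+\omega H.$$
The modules on which $\omega$ is nilpotent are the finite-dimensional $\Wh$-modules. We denote by $\bar h\in D$ the constant term of $h$.

\section{The values of a polynomial at two quadratic matrices}\label{values}

\subsection{The basic splitting}

A module is \textbf{regular} if $\Theta(\omega)$ is invertible on it, and \textbf{exceptional} if $\Theta(\omega)$ is nilpotent on it. The matrices of $h$ on such modules are the regular and the exceptional $f$-values. Since $\omega$ is central, every module is the direct sum of a regular one and an exceptional one. It therefore suffices to describe these two kinds of $f$-values.

If one of $p$ and $q$ is degenerate, we exchange and translate the two variables, changing $f$ accordingly, so that $p=t^2$, and so that $q=t^2$ if $q$ is also degenerate. This does not affect $\Theta(\omega)=(ab-ba)^2$. When $p=q=t^2$, we write
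$$h=\lambda_0+\lambda a+\mu b+(\text{longer words}),$$
so that $\bar h=\lambda_0+\mu b$. After a further exchange, we assume that $\lambda\neq0$ whenever $\mu\neq0$.

\subsection{Statement of the results}\label{results}

The regular $f$-values are, up to similarity, the direct sums of blocks from Table \ref{T1}. The exceptional ones are the direct sums of blocks from the relevant part of the other three tables.

Write $h=h_0+h_1k$ with $h_0,h_1\in\F[\omega]$, where $k$ is a combination of $a,b,ab$ whose coefficients in $\F[\omega]$ have greatest common divisor $1$. Set
$$\Gamma(\omega):=h_0I_2+h_1\begin{bmatrix}0&-N(k)\\1&\Tr(k)\end{bmatrix}.$$
A square matrix is substituted for $\omega$ entry by entry, which produces a block matrix.

\begin{table}[H]\centering
\caption{Regular $f$-values. Here $n\geq1$, and $r$ is monic, irreducible and prime to $\Theta$.}\label{T1}
\renewcommand{\arraystretch}{1.3}
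\begin{tabular}{|c|c|}\hline
Block & Condition\\\hline\hline
$\Gamma(C(r^n))$ & the norm of $\W/r\W$ is isotropic\\\hline
$\Gamma(C(r^n))\oplus\Gamma(C(r^n))$ & the norm of $\W/r\W$ is non-isotropic\\\hline
\end{tabular}
\end{table}

In the first row of the next table, $\Pi$ is given by Lemma \ref{Pi}, and $\varepsilon$ runs over idempotent lifts of the unities of the factors of $\W/\Pi\W$, one for each factor. This gives at most four blocks for each $n$. In the third row, $\phi_1,\phi_2\in R$ are the eigenvalues of $h$, which exist by Hensel's lemma.

\begin{table}[H]\centering
\caption{Exceptional $f$-values: When neither polynomial is degenerate, or $\bar h$ is not scalar.}\label{T2}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
Case & Block & Data\\\hline\hline
$p,q$ not degenerate & $x\mapsto hx$ on $(\W/\Pi^n\W)\varepsilon$ & $n\geq1$\\\hline
$p=t^2$, $q$ irreducible & $h(J_n)$ & $n\geq1$\\\hline
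$p=t^2$, $q$ split with simple roots & $\phi_1(J_n)\oplus\phi_2(J_m)$ & $n,m\in\N$, $|n-m|\leq2$\\\hline
$p=q=t^2$ & $\lambda_0I_n+J_n$ & $n\geq1$\\\hline
\end{tabular}
\end{table}

There remains the case when $p=t^2$ and $\bar h$ is scalar. Subtracting this scalar from $f$ only shifts the $f$-values, so we assume that $h\in\omega H$. The exceptional $f$-values are then nilpotent.

For $i\in\N$, let $\diag(\omega^{\alpha_i},\omega^{\beta_i})$ be the Smith normal form of $h^i$ over $R$, where $\alpha_i\leq\beta_i\leq\infty$ and $\omega^\infty:=0$. If $h^i\neq0$, let $g_i\in\Mat_2(\F)$ be the constant term of $\omega^{-\alpha_i}h^i$. It is invertible if $\alpha_i=\beta_i$, and has rank $1$ otherwise. For $n,m\in\N$, set
$$\rho(n,m):=\bigl((n-\alpha_i)_++(m-\beta_i)_+\bigr)_{i\geq0}.$$

\begin{Def}
Two integers $d,e\in\N$ are \textbf{linked} if both lie in $[\alpha_i,\beta_i]$ for some $i$ with $\alpha_i<\beta_i$.

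If $d=\alpha_i=\beta_i$ for some $i$, we call $d$ \textbf{normal} when $g_iD=Dg_i$, and \textbf{twisted} otherwise.

If $h\neq0$ and $\rk g_1=1$, we denote by $s\in\{0,1,2\}$ the number of $D$-stable lines in the list $(\Ker g_1,\im g_1)$. Otherwise we set $s:=0$.
\end{Def}

The blocks in the last two tables are nilpotent matrices, given by their rank sequences. Their existence is part of the statement.

\begin{table}[H]\centering
\caption{Exceptional $f$-values: When $p=t^2$, $\bar h=0$ and $q$ is split.}\label{T3}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
Case & Rank sequence & Data ($n,m\in\N$)\\\hline\hline
$q$ has simple roots & $\rho(n,m)$ & $-s\leq n-m\leq2$\\\hline
$q=t^2$ & $\rho(n,m)$ & $-s\leq n-m\leq2-s$;\\
 & & if $|n-m|=2$, then $(n+m)/2$ is not normal\\\hline
\end{tabular}
\end{table}

\begin{table}[H]\centering
\caption{Exceptional $f$-values: When $p=t^2$, $\bar h=0$ and $q$ is irreducible.}\label{T4}
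\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
 & Rank sequence & Data\\\hline\hline
(i) & $\rho(n,n)$ & $n\in\N$\\\hline
(ii) & $\rho(d+1,d)+\rho(d,d-1)$ & $d$ twisted\\\hline
(iii) & $\rho(d+1,d-1)+\rho(e+1,e-1)$ & $d$ and $e$ linked\\\hline
(iv) & $\rho(n,n-1)+\rho(m,m-1)$ & $l\geq2$, $d_j$ and $d_{j+1}$ linked for $1\leq j<l$,\\
 & ${}+\sum_{j=2}^{l-1}\rho(d_j+1,d_j-1)$ & $n\in\{d_1,d_1+1\}$, $m\in\{d_l,d_l+1\}$\\\hline
\end{tabular}
\end{table}

\subsection{Examples}

\paragraph{Sums and products.}
For $h=a-b$ we can take
$\Gamma=\bigl[\begin{smallmatrix}0&\omega-p(0)-q(0)\\1&\tr p-\tr q\end{smallmatrix}\bigr]$,
which gives the regular blocks of \cite{dSP}. For sums and for invertible products, $\bar h$ is never scalar, so Tables \ref{T3} and \ref{T4} do not arise.

For $p=t^2$ and $h=ab$ they do. Then $\alpha_i=i$ and $\beta_i=\infty$ for $i\geq1$, and $\rho(n,m)$ is the rank sequence of $J_n\oplus0_m$. If $q=t^2$, then $s=1$ and the condition reads $|n-m|\leq1$. This recovers the nilpotent products of two square-zero matrices \cite{Nov}.

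\paragraph{Dependence on the characteristic.}
Let $p=q=t^2$ and $h=a+ab+ba=-\omega(I_2+E_{12})$. The regular values are invertible. We have $\alpha_i=\beta_i=i$ and $g_i=\pm(I_2+iE_{12})$, so $d$ is normal exactly when $d=0$ in $\F$. Hence, for $d\geq1$, the matrix $J_{d+1}\oplus J_{d-1}$ equals $A+AB+BA$ with $A^2=B^2=0$ if and only if $d\neq0$ in $\F$.

\paragraph{Long chains are needed.}
Let $p=t^2$, let $q$ be irreducible, and choose $f$ so that $h=\diag(\omega,\omega^2)$. Again the regular values are invertible. Here $\rho(n,m)$ is the rank sequence of $J_n\oplus J_{\lceil m/2\rceil}\oplus J_{\lfloor m/2\rfloor}$. No integer is twisted, and positive integers $d\leq e$ are linked exactly when $e\leq2d$.

Take row (iv) with $d_j=100\cdot3^j2^{l-j}$, $n=d_1+1$ and $m=d_l+1$. The sizes of the $3l$ Jordan cells are within $1$ of the numbers $d_j,d_j/2,d_j/2$. The $d_j$ have distinct $3$-adic valuations, so any decomposition along Table \ref{T4} uses the same $l$ terms $\rho(\cdot,\cdot)$. The two end terms must lie in a common chain, which contains all the terms because $d_{j+2}>2d_j+2$. Hence this matrix is not similar to a direct sum of two smaller $f$-values, and $l$ cannot be bounded in Table \ref{T4}.

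\subsection{Strategy}

Tables \ref{T1} and \ref{T2} follow quickly from Section \ref{algebra}. For the other two, we write an exceptional module as a subquotient of an $H$-module $L$, obtained by removing part of the top and part of the socle of $L$. Passing to a hereditary overring in this way is a standard device; see for instance \cite{BD}. We then show that the ranks of all the powers of $h$ can be read on a single finite diagram. What remains is to find which diagrams occur, first for split $q$ and then for irreducible $q$.

\subsection{Regular $f$-values}

By primary decomposition with respect to $\omega$, it suffices to consider the modules over $\W/r^m\W$, with $r$ as in Table \ref{T1} and $m\geq1$. Put $R_n:=\F[\omega]/(r^n)$. By its definition, $k$ is not scalar in the $R_1$-algebra $\W/r\W$.

If the norm is isotropic, then (W2) shows that these modules are the direct sums of modules $R_n^2$ with $n\leq m$. Modulo $r$ the matrix of $k$ has a cyclic vector, and a lift $x$ of it gives a basis $(x,kx)$ of $R_n^2$. In this basis the matrix of $h$ is $\Gamma$.

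Otherwise, Lemma \ref{serial} with $\Pi=r$ shows that they are the direct sums of modules $\W/r^n\W$. Choose $x\in\W$ whose class lies outside the quadratic subfield $R_1[k]$ of $\W/r\W$. Then $(1,k,x,kx)$ is a basis modulo $r$, and hence modulo $r^n$. In this basis the matrix of $h$ is $\Gamma\oplus\Gamma$.

Since $\omega$ acts on $R_n$ as $C(r^n)$, Table \ref{T1} is proved.

\subsection{Exceptional $f$-values (I): Proof of Table \ref{T2}}

The first row follows from Lemma \ref{Pi} and from Lemma \ref{serial}, applied to the algebras $\W/\Pi^m\W$. Assume now that $p=t^2$ and that $\bar h$ is not scalar.

\paragraph{Case 1. $q$ is irreducible.}
The ring $O:=R[h]$ is free of rank $2$ over $R$, and $O/\omega O\simeq D$ is a field. Hence $O$ is a discrete valuation ring with uniformizer $\omega$, and $R^2$ is free of rank $1$ over it. As an $O$-module, every exceptional module is therefore a direct sum of modules $(R/\omega^n)^2$. These are $\W$-modules, on which $h$ acts as $h(J_n)$.

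\paragraph{Case 2. $q$ is split with simple roots.}
After a constant conjugation, $D$ is the algebra of diagonal matrices. The idempotent $\varepsilon:=(h-\phi_2)/(\phi_1-\phi_2)$ has constant term $E_{11}$, for a suitable numbering. Then $w:=\varepsilon E_{11}+(1-\varepsilon)E_{22}$ lies in $1+\omega H$, so it is a unit of $\Wh$, and $w^{-1}hw=\diag(\phi_1,\phi_2)$. We may thus assume that $h$ is diagonal.

Let $M$ be an exceptional module and $M_j:=E_{jj}M$. The elements $\omega E_{12}$ and $\omega E_{21}$ give $R$-linear maps between $M_1$ and $M_2$ whose two composites equal $\omega^2$. Hence $\omega^2M_1$ is a subquotient of $M_2$, and symmetrically. It follows that the $j$-th largest Jordan cells of $\omega$ on $M_1$ and on $M_2$ have sizes differing by at most $2$, for every $j$. This gives the required decomposition.

Conversely, $P(i,j):=\omega^iR\times\omega^jR$ is stable under $\Wh$ when $|i-j|\leq1$. The blocks are given by $P(0,0)/P(n,m)$ if $|n-m|\leq1$, by $P(0,1)/P(n,m+1)$ if $n=m+2$, and symmetrically if $m=n+2$.

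\paragraph{Case 3. $q=t^2$.}
Here $\lambda\mu\neq0$. As $(h-\lambda_0)^2\in\omega H$, the element $h-\lambda_0$ is nilpotent on exceptional modules. Conversely, write $J_n=A+B$ by assigning the subdiagonal entries alternately to $A$ and to $B$. Then $A^2=B^2=0$, and $f(A,B)-\lambda_0I_n$ is strictly lower triangular with nonzero subdiagonal entries. So it is similar to $J_n$.

\subsection{Exceptional $f$-values (II): Reduction to diagrams}

Until the end of Section \ref{values}, we assume that $p=t^2$ and $h\in\omega H$.

\subsubsection{The powers of $h$}

\begin{lemma}\label{smith}
\begin{enumerate}[(a)]
\item The sequences $(\alpha_i)$ and $(\beta_i)$ start at $0$ and increase strictly as long as they are finite.
\item If $\alpha_i<\beta_i$, then $\rk g_1=1$ and $g_i\in\F^\times g_1$.
\item If $s=1$, then $\alpha_i<\beta_i$ for all $i\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (a) follows from $h^{i+1}R^2\subset\omega h^iR^2$. If $g_1$ is not nilpotent, then $g_i=g_1^i$, which gives (b). If $g_1$ is nilpotent, then $g_i$ commutes with it, and the singular matrices that commute with $g_1$ are its multiples. Finally, if $s=1$ then $\Ker g_1\neq\im g_1$, so $g_i=g_1^i$ has rank $1$ for all $i\geq1$.
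\end{proof}

Set $E:=\F^2$, and let $D$ act on $E^*$ by transposition. Choose nonzero elements $\xi'\in E$ and $\eta'\in E^*$, subject to $\F\xi'=\im g_1$ and $\Ker\eta'=\Ker g_1$ if $\rk g_1=1$. We complete $\xi'$ into a basis $(\xi',\xi'')$ of $E$ according to three cases:
\begin{enumerate}[(C1)]
\item if $\F\xi'$ is not $D$-stable, we take $\xi'':=b\xi'$;
\item if $\F\xi'$ is $D$-stable and $q=t^2$, we choose $\xi''$ with $b\xi''=\xi'$;
\item if $\F\xi'$ is $D$-stable and $q$ has simple roots, we choose $\xi''$ arbitrarily.
\end{enumerate}
We complete $\eta'$ into a basis $(\eta',\eta'')$ of $E^*$ by the same rules. The cases for $E$ and $E^*$ may differ.

\subsubsection{A presentation of the exceptional modules}

Let $U=\bigoplus_{d\geq0}U_d$ be a finite-dimensional graded vector space, and consider the $H$-module
$$L:=\bigoplus_d(R/\omega^{d+1})^2\otimes U_d.$$
We identify the kernel of $\omega$ on $L$ with $E\otimes U$, and the space of linear forms that vanish on $\omega L$ with $E^*\otimes U^*$. Let $Z\subset E\otimes U$ and $S\subset E^*\otimes U^*$ be $D$-stable subspaces such that $S$ vanishes on $Z\subset L$. This last condition is automatic if $U_0=0$. Both $Z$ and $S^\perp\subset L$ are stable under $\Wh$, so
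$$M(U,S,Z):=S^\perp/Z$$
is an exceptional module.

\begin{lemma}
Every exceptional module is isomorphic to some $M(U,S,Z)$.
\end{lemma}

\begin{proof}
Write the module as $X/Y$ with $X=\Wh^m\subset H^m$. Then $HX=R^2\otimes_RP$ with $P$ free of finite rank, and its $H$-submodule $HY$ equals $R^2\otimes_RQ$ for some $Q\subset P$ of finite codimension. Choose a basis $(u_j)$ of $P$ such that $(\omega^{d_j}u_j)$ is a basis of $Q$, and give $u_j$ the degree $d_j$. Then $HX/\omega HY$ has the form $L$ above.

As $\omega H\subset\Wh$, we have $\omega HX\subset X$ and $\omega HY\subset Y$. It remains to take $Z:=Y/\omega HY$ and to let $S$ be the annihilator of $X/\omega HY$.
\end{proof}

We now fix $M=M(U,S,Z)$.

\subsubsection{Slots and cells}

To each $d\in\N$ we attach two symbols $d'$ and $d''$, called the \textbf{slots} of degree $d$. They label the summands $\xi'\otimes U_d$ and $\xi''\otimes U_d$ of $E\otimes U$, and also the summands $\eta'\otimes U_d^*$ and $\eta''\otimes U_d^*$ of $E^*\otimes U^*$.

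The \textbf{level} of $d'$ is the greatest $i$ with $\alpha_i\leq d$. Its \textbf{key} is $(i,0)$ if $d=\alpha_i$, and $(i,d)$ otherwise. The level and the key of $d''$ are defined likewise with $(\beta_i)$. We compare slots by the lexicographic order of their keys, and we write $\prec$, $\preceq$ and $\sim$. The classes of $\sim$ are the \textbf{cells}. We denote by $\gamma_i$ the cell with key $(i,0)$. It consists of $\alpha_i'$ and $\beta_i''$, infinite values being omitted.

An integer is \textbf{skew} if it is linked to itself, and \textbf{plain} otherwise. By Lemma \ref{smith}(a), normal and twisted integers are plain. A pair $d<e$ of integers is \textbf{tight} if it equals $(\alpha_i,\beta_i)$ for some $i$.

\begin{lemma}\label{order}
\begin{enumerate}[(a)]
\item We have $d'\prec(d+1)'$, $d''\prec(d+1)''$ and $d''\preceq d'$. Moreover, $d''\sim d'$ if and only if $d$ is plain.
\item Let $d<e$. Then $e''\preceq d'$ if and only if $d$ and $e$ are linked, and $e''\sim d'$ if and only if $(d,e)$ is tight.
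\end{enumerate}
\end{lemma}

\begin{proof}
The first two inequalities are clear. Let $i$ be the level of $d'$. If $d<\beta_i$, then $d$ is skew and $d''$ has level less than $i$. If $d=\beta_i$, then $d''$ has key $(i,0)$; this is the key of $d'$ exactly when $\alpha_i=\beta_i$, that is, when $d$ is plain. If $d>\beta_i$, then $d$ is plain and both keys equal $(i,d)$. This proves (a).

An integer $e>d$ is linked to $d$ exactly when $e\leq\beta_i$. In that case the key of $e''$ is at most $(i,0)$, and that of $d'$ is at least $(i,0)$, with equality in both exactly when $(d,e)=(\alpha_i,\beta_i)$. If $e>\beta_i$, the key of $e''$ is at least $(i,e)$, so $d'\prec e''$.
\end{proof}

There are thus two kinds of cells. The \textbf{plain cells} are the pairs $\{d',d''\}$ with $d$ plain. The \textbf{skew cells} consist of slots of skew degree; each is a single slot or a pair $\{d',e''\}$ with $(d,e)$ tight.

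The \textbf{initial form} of a nonzero vector of $E\otimes U$ is its component in the least cell where that component is nonzero. The initial forms of elements of $Z$ that lie in a cell $\gamma$ make up, with $0$, a vector space $Z_\gamma$. These spaces are the graded pieces of a filtration of $Z$. In particular, if a basis of $Z$ has linearly independent initial forms, then these forms give bases of the $Z_\gamma$. We define $S_\gamma$ in the same way.

If $\gamma=\{d',d''\}$ is plain, the slots $\succeq\gamma$ are those of degree at least $d$. Hence $Z_\gamma$ and $S_\gamma$ are then $D$-stable.

\begin{lemma}[Rank Lemma]\label{rank}
For each $i\in\N$, there is a perfect pairing between the $\gamma_i$-components of $E^*\otimes U^*$ and $E\otimes U$, independent of $S$ and $Z$, with the following properties.
\begin{enumerate}[(a)]
\item If $\alpha_i=\beta_i<\infty$, it is $(\eta\otimes\psi,\xi\otimes u)\mapsto\eta(g_i^{-1}\xi)\psi(u)$.
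\item If $\alpha_i<\beta_i$, distinct slots are orthogonal, and on each slot it is a nonzero multiple of the natural pairing of $U_d^*$ with $U_d$.
\item If $c_i$ denotes its rank on $S_{\gamma_i}\times Z_{\gamma_i}$, then $c_0=0$ and
$$\rk(h^i|M)=\rk(h^i|L)-\sum_{\operatorname{level}(\gamma)\geq i}(\dim S_\gamma+\dim Z_\gamma)+c_i.$$
\end{enumerate}
\end{lemma}

\begin{proof}
A linear form $\varphi$ on $L$ that vanishes on $\Ker h^i$ defines a form on $h^iL$ by $\langle\varphi,h^ix\rangle:=\varphi(x)$. Put $S^i:=S\cap(\Ker h^i)^\perp$ and $Z^i:=Z\cap h^iL$. Then $h^i(S^\perp)$ is the orthogonal of $S^i$ in $h^iL$. It has dimension $\rk(h^i|L)-\dim S^i$, and it meets $Z$ in a space of dimension $\dim Z^i-c$, where $c$ is the rank of $\langle\cdot,\cdot\rangle$ on $S^i\times Z^i$. Therefore
\begin{equation}\label{border}
\rk(h^i|M)=\rk(h^i|L)-\dim S^i-\dim Z^i+c.
\end{equation}
If $i=0$, then $c=0$ because $S$ vanishes on $Z$.

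Choose bases $(v_1,v_2)$ and $(w_1,w_2)$ of $R^2$ with $h^iv_1=\omega^{\alpha_i}w_1$ and $h^iv_2=\omega^{\beta_i}w_2$. Let $(v_1^*,v_2^*)$ be the basis of $E^*$ dual to the reduction of $(v_1,v_2)$, and work in $(R/\omega^{d+1})^2$. The part of $\im h^i$ killed by $\omega$ is spanned by $\omega^dw_1$ if $d\geq\alpha_i$, together with $\omega^dw_2$ if $d\geq\beta_i$. Under the same respective conditions, $v_1^*$ and $v_2^*$ span the forms in $E^*$ that vanish on $\Ker h^i$. The only nonzero pairings between these elements are $\langle v_1^*,\omega^dw_1\rangle=1$ for $d=\alpha_i$, and $\langle v_2^*,\omega^dw_2\rangle=1$ for $d=\beta_i$. If $\alpha_i<\beta_i$, then Lemma \ref{smith}(b) shows that $w_1$ reduces to a multiple of $\xi'$ and that $v_1^*$ is a multiple of $\eta'$.

It follows that $S^i$ and $Z^i$ consist of the elements of $S$ and $Z$ that are supported on the slots of level at least $i$. It also follows that the pairing depends only on the components in $\gamma_i$, where it has the form stated in (a) and (b). Since $\gamma_i$ is the least of those cells, $S^i$ and $Z^i$ project onto $S_{\gamma_i}$ and $Z_{\gamma_i}$. So $c=c_i$, and \eqref{border} gives (c).
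\end{proof}

In case (a), with $d:=\alpha_i$ and $S_{\gamma_i}^\perp$ taken in $E\otimes U_d$, we have
\begin{equation}\label{ci}
c_i=\dim Z_{\gamma_i}-\dim\bigl(Z_{\gamma_i}\cap g_iS_{\gamma_i}^\perp\bigr).
\end{equation}

\subsubsection{Diagrams}

\begin{Def}
A \textbf{diagram} has $\dim U_d$ vertices of degree $d$, for each $d$. Such a vertex has a first \textbf{strand}, in the slot $d'$, and a second strand, in the slot $d''$. A strand may carry an $S$-\textbf{cut}, a $Z$-cut, both or neither. Its \textbf{length} is $d+1$ minus the number of its cuts. The \textbf{type} of a vertex is the pair $(n,m)$ of the lengths of its first and second strands.

A diagram is a \textbf{model} of $M$ if every cell $\gamma$ contains exactly $\dim S_\gamma$ $S$-cuts and $\dim Z_\gamma$ $Z$-cuts, and every $\gamma_i$ contains exactly $c_i$ doubly cut strands.
\end{Def}

Lengths in a model are non-negative, because $c_0=0$.

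\begin{cor}\label{sum}
For any model of $M$, the rank sequence of $h$ on $M$ is the sum of the $\rho(n,m)$ over the types $(n,m)$ of the vertices.
\end{cor}

\begin{proof}
Write $[\,\cdot\,]$ for the truth value of a condition. For $x,y\in\{0,1\}$ and $\alpha\in\N\cup\{\infty\}$,
$$(d+1-x-y-\alpha)_+=(d+1-\alpha)_+-(x+y)[d\geq\alpha]+xy\,[d=\alpha].$$
Let $x,y$ record the two cuts of a strand, and take $\alpha=\alpha_i$ for first strands and $\alpha=\beta_i$ for second strands. Summing over all the strands gives the formula of the Rank Lemma.
\end{proof}

We now construct a model. The plain degrees and the skew degrees can be handled independently, as they share no cell.

\paragraph{Plain degrees.}
Let $\gamma=\{d',d''\}$ be plain, and put $\sigma:=\dim S_\gamma$ and $\zeta:=\dim Z_\gamma$. Set $c:=c_i$ if $\gamma=\gamma_i$ for some $i$, and $c:=(\sigma+\zeta-2\dim U_d)_+$ otherwise. The four integers
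\begin{equation}\label{counts}
c,\qquad \sigma-c,\qquad \zeta-c,\qquad 2\dim U_d-\sigma-\zeta+c
\end{equation}
are non-negative; when $c=c_i$, this holds because $c_i$ is the rank of a restriction of a perfect pairing. We take them as the numbers of strands with two cuts, only an $S$-cut, only a $Z$-cut and no cut. We remain free to group these strands into vertices, and to order the two strands of each vertex. If $\gamma$ is not one of the $\gamma_i$, then the first or the last number in \eqref{counts} is zero.

\paragraph{Skew degrees.}
Let $\tau$ be a slot of degree $d$ in a skew cell $\gamma$. We denote by $Z_\tau^-$ the intersection of $Z_\gamma$ with the summand labelled $\tau$, and by $Z_\tau^+$ its projection on that summand. We view them as subspaces $Z_\tau^-\subset Z_\tau^+$ of $U_d$. In case (C3) we set instead $Z_\tau^-:=0$ and $Z_\tau^+:=U_d$. We define $S_\tau^\pm\subset U_d^*$ likewise.

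\begin{lemma}[Nesting Lemma]\label{nest}
The cuts in the skew cells can be placed so as to satisfy the conditions for a model, together with the following ones and their analogues for $S$:
\begin{enumerate}[(a)]
\item each slot $\tau$ contains at least $\dim Z_\tau^-$ $Z$-cuts;
\item in case (C1), if the first strand of a vertex has a $Z$-cut, so does the second;
\item in case (C2), if the second strand of a vertex has a $Z$-cut, so does the first.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be skew. We claim that
\begin{equation}\label{incl}
Z_{d'}^+\subset Z_{d''}^-\ \text{ in case (C1)},\qquad Z_{d''}^+\subset Z_{d'}^-\ \text{ in case (C2)}.
\end{equation}
In case (C1), let $u\in Z_{d'}^+$. The slot $d''$ and all the slots of smaller degree strictly precede $d'$, so $Z$ contains a vector $z\in\xi'\otimes u+E\otimes U_{>d}$. Then $bz\in\xi''\otimes u+E\otimes U_{>d}$. The slots of degree greater than $d$ strictly follow $d''$, whence $u\in Z_{d''}^-$.

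In case (C2), let $u\in Z_{d''}^+$. Then $Z$ contains a vector $z=\xi'\otimes z'+\xi''\otimes z''$ with $z''\in u+U_{>d}$. As $bz=\xi'\otimes z''$, we get $u\in Z_{d'}^-$. This proves \eqref{incl}.

In all three cases, the four spaces $Z_{d'}^\pm,Z_{d''}^\pm$ therefore form a chain in $U_d$. By the same argument, so do the annihilators of $S_{d'}^\pm,S_{d''}^\pm$. Choose a basis of $U_d$ adapted to both chains (see the appendix), and take its vectors as the vertices of degree $d$.

The strands in a skew cell $\gamma$ now index bases of the $\gamma$-components of $E\otimes U$ and $E^*\otimes U^*$. If $\gamma=\gamma_i$, these bases are dual up to scalars for the pairing of the Rank Lemma; otherwise we declare them dual. We have $\bigoplus_{\tau\in\gamma}Z_\tau^-\subset Z_\gamma\subset\bigoplus_{\tau\in\gamma}Z_\tau^+$, where both bounds are spanned by strands, and likewise for $S$. Lemma \ref{coord} replaces $Z_\gamma$ and $S_\gamma$ with spaces spanned by strands. These lie between the same bounds and have the same dimensions, and the rank of the pairing is unchanged. We put the $Z$-cuts and the $S$-cuts on the strands that span them.

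The conditions for a model then hold. The strand of a vertex $u$ in a slot $\tau$ has a $Z$-cut if $u\in Z_\tau^-$, and only if $u\in Z_\tau^+$. With \eqref{incl}, this gives (a), (b) and (c).
\end{proof}

\subsection{Exceptional $f$-values (III): When $q$ is split}

We prove Table \ref{T3}.

\subsubsection{Necessity}

By Corollary \ref{sum}, it suffices to show that the vertices of the model above can be given types allowed by the table.

Consider a vertex of skew degree $d$ and type $(n,m)$. By the Nesting Lemma, its $Z$-cuts contribute to $n-m$ an amount in $\{0,1\}$ in case (C1), in $\{-1,0\}$ in case (C2), and in $\{-1,0,1\}$ in case (C3). The same holds for its $S$-cuts. Here $\rk g_1=1$, so exactly $s$ of the lines $\F\xi'$ and $\F\eta'$ are $D$-stable. The bounds on $n-m$ follow. If $|n-m|=2$, then $(n+m)/2=d$ is skew, and hence not normal.

In a plain cell $\gamma$ of degree $d$, sort the strands by length and pair them consecutively. Paired strands have lengths differing by at most $1$, with one exception: if no strand has exactly one cut and $c$ is odd, one vertex has lengths $d-1$ and $d+1$. The allowed interval for $n-m$ contains $0$ and at least one of $\pm1$, so only this exception needs attention. It is allowed if $q$ has simple roots.

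Assume that it occurs and that $q=t^2$. The first and last numbers in \eqref{counts} are odd, so $\gamma=\gamma_i$ with $i\geq1$ and $d=\alpha_i=\beta_i$. By Lemma \ref{smith}(c) we have $s\neq1$, so the interval contains $2$ or $-2$. Moreover $\sigma=\zeta=c$, and \eqref{ci} gives $E\otimes U_d=Z_\gamma\oplus g_iS_\gamma^\perp$. If $d$ were normal, both summands would be $D$-modules. Then $Z_\gamma$ would be a direct summand of a free module over the local ring $D$, so it would be free, and $c=\zeta$ would be even. Hence $d$ is not normal, and the vertex is allowed.

\subsubsection{Sufficiency}

The sequence $\rho(n,n)$ is given by $(R/\omega^n)^2$. For the other ones we take $U=U_d$ of dimension $1$. If $|n-m|=1$, we set $d:=\min(n,m)$, and take one of $S,Z$ to be a $D$-stable line and the other to be zero. If $|n-m|=2$, we set $d:=(n+m)/2\geq1$, and take two $D$-stable lines.

Assume that $d$ is skew, so that $d''\prec d'$. The line $Z=\F\xi'$ cuts the first strand and any other line cuts the second; likewise for $S$. No cell contains more than one strand, so this diagram is a model. Among the two spaces $E$ and $E^*$, exactly $s$ contain a stable line that cuts the first strand. Both contain a stable line that cuts the second strand if $q$ has simple roots, and exactly $2-s$ do if $q=t^2$. This gives all the values of $n-m$ in the table.

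Assume that $d$ is plain. A model may then place its cuts on either strand, and any stable lines will do, unless $|n-m|=2$ and $d=\alpha_i=\beta_i$ for some $i$. In that case we need $c_i=1$, that is, $Z\neq g_iS^\perp$ in $E$. This can be arranged if there are two stable lines. If $q=t^2$, it holds because $d$ is not normal: an invertible matrix normalizes $D$ exactly when it preserves $\Ker b$.

\subsection{Exceptional $f$-values (IV): When $q$ is irreducible}

We prove Table \ref{T4}. Here $D$ is a field, and case (C1) holds for both $E$ and $E^*$.

\subsubsection{Necessity}

We use the same model. In a plain cell of degree $d$, the dimensions $\sigma$ and $\zeta$ are even. If $c$ is even, each length occurs an even number of times, and we obtain a sum of sequences (i). If $c$ is odd, the cell is some $\gamma_i$, and $d$ is twisted: otherwise both terms on the right of \eqref{ci} would be even. All four numbers in \eqref{counts} are then odd. One strand of each kind gives a sequence (ii), and the other strands give sequences (i).

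Call a vertex of skew degree $Z$-\textbf{half-cut} if its second strand has a $Z$-cut and its first strand has none. Define $S$-half-cut vertices likewise.

\begin{lemma}[Matching Lemma]\label{match}
The $Z$-half-cut vertices can be grouped into pairs with linked degrees. So can the $S$-half-cut vertices.
\end{lemma}

\begin{proof}
We treat $Z$; the proof for $S$ is identical. Let $\nu(\tau)$ be the number of $Z$-cuts in the slot $\tau$. By Lemma \ref{nest}(b), there are $\nu(d'')-\nu(d')$ vertices of skew degree $d$ that are $Z$-half-cut.

Identify $E$ with $D$ by mapping $(\xi',\xi'')$ to $(1,b)$. Lemma \ref{echelon}, whose notation we use, gives a $D$-basis of $Z$ made of vectors $z_j=\xi'\otimes u_j+\xi''\otimes v_j$. Fix $j$, and put $d:=\deg u_j\leq e:=\deg v_j$.

If $d=e$ is plain, the initial forms of $z_j$ and $bz_j$ lie in a plain cell and span $D(\xi'\otimes\bar u_j+\xi''\otimes\bar v_j)$. Otherwise, Lemma \ref{order} shows that the initial form of $bz_j$ lies in the slot $d''$. It is $\xi''\otimes\bar u_j$ if $d<e$, and $\xi''\otimes(\bar u_j+(\tr q)\bar v_j)$ if $d=e$. The initial form of $z_j$ is
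\begin{equation}\label{init}
\begin{cases}
\xi'\otimes\bar u_j&\text{if $v_j=0$, or $d$ and $e$ are not linked;}\\
\xi'\otimes\bar u_j+\xi''\otimes\bar v_j&\text{if $(d,e)$ is tight;}\\
\xi''\otimes\bar v_j&\text{if $d$ and $e$ are linked and $(d,e)$ is not tight.}
\end{cases}
\end{equation}
As $j$ varies, all these initial forms are linearly independent, so they give bases of the $Z_\gamma$.

In a skew cell, the number of these forms thus equals the number of $Z$-cuts. By Lemma \ref{nest}(a), at most $\nu(\tau)$ of them lie in the single slot $\tau$. We can therefore assign each form to a slot where it has a nonzero component, in such a way that each slot $\tau$ of skew degree receives exactly $\nu(\tau)$ forms. The two forms with index $j$ then go either to $d''$ and $d'$, or to $d''$ and $e''$ with $d$ and $e$ linked. In the first case they do not contribute to the differences $\nu(x'')-\nu(x')$. In the second case they contribute one unit at $x=d$ and one at $x=e$. The lemma follows.
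\end{proof}

The two matchings define a multigraph on the vertices of skew degree. Its components are isolated vertices, paths and cycles. The cycles have even length, because their edges alternate between the two matchings.

By Lemma \ref{nest}(b), an isolated vertex has type $(n,n)$. A vertex of degree $d$ with two edges has type $(d+1,d-1)$, and one with a single edge has type $(d+1,d)$ or $(d,d-1)$. Hence a path gives a sequence (iv). A cycle gives a sum of sequences (iii), as one sees by keeping every other edge. By Corollary \ref{sum}, necessity is proved.

\subsubsection{Sufficiency}

Call a sequence \textbf{realizable} if it is the rank sequence of $h$ on an exceptional module. Linked and twisted integers are positive, so $U_0=0$ in all the constructions below.

\paragraph{Rows (i) and (ii).}
Row (i) is given by $(R/\omega^n)^2$. For row (ii), let $d=\alpha_i=\beta_i$. Take $U=U_d$ of dimension $2$, and identify $E\otimes U$ with $\Mat_2(\F)$. Let $Z:=Dg_i$, and let $S$ be the annihilator of $D$. The planes $Dg_i$ and $g_iD$ are distinct and contain $g_i$, so \eqref{ci} gives $c_i=1$. Hence there is a model with types $(d+1,d)$ and $(d,d-1)$.

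\paragraph{Edges and an exchange identity.}
Fix a homogeneous basis of $U$, and let $u,v$ be distinct basis vectors with linked degrees $d\leq e$. To \emph{join $u$ and $v$ by a $Z$-edge} is to include the summand $D(\xi'\otimes u+\xi''\otimes v)$ in $Z$. We define $S$-edges likewise with the dual basis. By the computation that led to \eqref{init}, the initial forms of this summand span the same space as
$$\xi''\otimes u\ \text{ and }\ \xi''\otimes v\quad\text{if $(d,e)$ is not tight,}$$
$$\xi''\otimes u\ \text{ and }\ \xi'\otimes u+\xi''\otimes v\quad\text{if $(d,e)$ is tight.}$$

If $(d,e)=(\alpha_i,\beta_i)$ is tight and $x,y\in\{-1,0,1\}$, then
\begin{equation}\label{exch}
\rho(d+x,m)+\rho(n,e+y)=\rho(d+y,m)+\rho(n,e+x).
\end{equation}
Indeed, $(d+x-\alpha_j)_+-(d+y-\alpha_j)_+$ and $(e+x-\beta_j)_+-(e+y-\beta_j)_+$ both equal $x-y$ for $j<i$, $x_+-y_+$ for $j=i$, and $0$ for $j>i$.

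\paragraph{Row (iii).}
Let $d\leq e$. If $(d,e)$ is not tight, join two vectors of degrees $d$ and $e$ by an $S$-edge and a $Z$-edge. Cutting both second strands twice gives a model. If $(d,e)$ is tight, \eqref{exch} turns the sequence into $\rho(d-1,d-1)+\rho(e+1,e+1)$.

\paragraph{A special case of row (iv).}
Let $(d,e)=(\alpha_i,\beta_i)$ be tight. We show that
$$\kappa:=\rho(d,d-1)+\rho(e+1,e)$$
is realizable. Join two vectors $u,v$ of degrees $d,e$ by an $S$-edge, and take $Z:=D(\xi'\otimes u+\theta\,\xi''\otimes v)$ with $\theta\in\F^\times$. By Lemma \ref{rank}(b), we can choose $\theta$ so that the lines $S_{\gamma_i}$ and $Z_{\gamma_i}$ are orthogonal. We then get a model by cutting the second strand of $u$ twice, and by putting an $S$-cut on the first strand of $u$ and a $Z$-cut on the second strand of $v$. Its types are $(d,d-1)$ and $(e+1,e)$.

\paragraph{Row (iv) in general.}
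Take a basis $u_1,\dots,u_l$ with degrees $d_1,\dots,d_l$, and join consecutive vectors alternately by $S$-edges and $Z$-edges. If $n=d_1$, also include $E\otimes u_1$ in $Z$ or $E^*\otimes u_1^*$ in $S$, on the side not used by the edge at $u_1$. Do the same at $u_l$ if $m=d_l$.

Consider the diagram in which each edge cuts the second strands of its two ends, and each additional summand cuts both strands of its vertex. It has the types required by row (iv), and the right number of cuts in every cell. It remains to compare $c_i$ with the number of doubly cut strands in $\gamma_i$. Since all the $d_j$ are skew, we may assume that $\alpha_i<\beta_i$.

Each vertex of degree $\alpha_i$ or $\beta_i$ has one strand in $\gamma_i$. Split these vertices into maximal runs of consecutive vertices whose degrees alternate between $\alpha_i$ and $\beta_i$. Let $w_1,\dots,w_r$ be the strands of a run in $\gamma_i$, viewed as basis vectors. The cuts on them correspond to the following basis vectors of $S_{\gamma_i}$ and $Z_{\gamma_i}$, where the first and the last may be absent:
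$$w_1,\quad w_1+w_2,\quad\dots,\quad w_{r-1}+w_r,\quad w_r.$$
These vectors belong alternately to the two spaces, and two of them have a nonzero pairing exactly when they are neighbours in the list. Distinct runs are orthogonal. So a run with $\nu$ cuts contributes to the pairing a bidiagonal block of rank $\lfloor\nu/2\rfloor$.

This is also the number of doubly cut strands in the run, provided that at most one strand of the run has exactly one cut. Such strands occur only at $u_1$ and $u_l$. Hence the diagram is a model, except in the following situation: the degrees of the whole path alternate between $d=\alpha_i$ and $e=\beta_i$ for some $i$, and each end has type $(d,d-1)$ or $(e+1,e)$.

In that situation, removing two adjacent inner vertices subtracts a sequence (iii). We may therefore assume that $l\leq3$. If $l=2$, the sequence is $\kappa$. If $l=3$, then by \eqref{exch} it is one of
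\begin{align*}
2\rho(e+1,e)+\rho(d+1,d-1)&=\kappa+\rho(e+1,e+1),\\
2\rho(d,d-1)+\rho(e+1,e-1)&=\kappa+\rho(d-1,d-1).
\end{align*}
These are realizable. This proves Table \ref{T4}, and the proof of Theorem \ref{main} is complete.

\section{The singular products of two quadratic matrices}\label{prodsec}

We prove Theorem \ref{products}. Put $I:=\im u$ and $K:=\Ker u$. A space carries an endomorphism annihilated by $q$ if and only if $q$ is split or the dimension of the space is even. Such an endomorphism is invertible, because $q(0)\neq0$.

\subsection{When $p=t^2-t$}

Let $X$ be the endomorphism of $I$ induced by $u$, so that $\rk(u\,q(u))=\rk q(X)$.

Assume that $u=AB$ with $A^2=A$ and $q(B)=0$. Then $I=\im A$. Along $I\oplus\Ker A$ we can write $B=\bigl[\begin{smallmatrix}X&Y\\Y'&X'\end{smallmatrix}\bigr]$. From $q(B)=0$ we get $q(X)=-YY'$, whence $\rk q(X)\leq\dim\Ker A=\dim K$.

Conversely, assume the conditions of (a). By the Cayley--Hamilton theorem over $\F[X]$, the endomorphism
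$$B:(x,y)\mapsto\bigl(Xx+y,\;-q(X)x+(\tr q-X)y\bigr)$$
of $I\oplus\im q(X)$ is annihilated by $q$. Add a third summand of dimension
$$\dim K-\rk q(X)=n-2\dim I+\dim\Ker q(X).$$
This number is even if $q$ is irreducible, so $B$ extends to the whole sum with $q(B)=0$. Let $A$ be the projection on the first summand. Then $AB$ acts on an $n$-dimensional space, has image $I$, and induces $X$ on it. So $AB$ and $u$ have similar invertible Fitting parts, and their powers have the same ranks. Hence they are similar.

\subsection{When $p=t^2$}

The matrix $uB^{-1}$ has image $I$ and kernel $BK$. We must therefore decide when there exists $B$ with $q(B)=0$ and $I\subset BK$. Put $I_0:=I\cap K$, which has dimension $\rk u-\rk u^2$.

If $B$ exists, then $\rk u\leq n/2$. In case of equality, $I_0=K\cap BK$. This space is stable under $B$, since $B^2=(\tr q)B-q(0)$. Its dimension is therefore even if $q$ is irreducible.

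Conversely, assume the conditions of (b). Write $I=I_0\oplus I_1$ and $K=I_0\oplus K_1\oplus K_2$ with $\dim K_1=\dim I_1$. If $q$ is irreducible and $\dim I_0$ is odd, then $K_2\neq0$, and we let $P$ be the sum of $I_0$ and a line of $K_2$. Otherwise we let $P:=I_0$.

Define $B$ on $K_1\oplus I_1$ as a direct sum of copies of $C(q)$, with $BK_1=I_1$. Define it on $P$, and on a complement of $P\oplus K_1\oplus I_1$, as any endomorphism annihilated by $q$; both spaces have even dimension when $q$ is irreducible. Then $BK\supset P\oplus I_1\supset I$. This completes the proof of Theorem \ref{products}.

\appendix
\section{Appendix: Two results on adapted bases}

A basis is \textbf{adapted} to a family of subspaces if each of them is spanned by some of its vectors. It is classical that two chains of subspaces of a finite-dimensional space have a common adapted basis; this is a form of the Bruhat decomposition.

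\begin{lemma}\label{coord}
Let $V$ be a finite-dimensional space with a basis $\mathbf B$. Let $Z^-\subset Z\subset Z^+$ be subspaces of $V$, and $S^-\subset S\subset S^+$ be subspaces of $V^*$. Assume that $\mathbf B$ is adapted to $Z^\pm$, and its dual basis to $S^\pm$. Then there are subspaces $\widetilde Z$ and $\widetilde S$, spanned by vectors of these bases, which lie between the same bounds as $Z$ and $S$, have the same dimensions, and give the same rank for the natural pairing.
\end{lemma}

\begin{proof}
Choose a basis $\mathbf C$ adapted to the chains $Z^-\subset Z\subset Z^+$ and $(S^+)^\perp\subset S^\perp\subset(S^-)^\perp$. Sort the vectors of $\mathbf B$, and those of $\mathbf C$, according to which of the four spaces $Z^\pm,(S^\pm)^\perp$ contain them. The sizes of the classes depend only on the dimensions of these spaces and of their intersections. Hence there is an automorphism $\theta$ of $V$ that maps $\mathbf C$ onto $\mathbf B$ and preserves the four spaces. Take $\widetilde Z:=\theta(Z)$ and $\widetilde S:=\theta(S^\perp)^\perp$. The rank of the pairing equals $\dim Z-\dim(Z\cap S^\perp)$, so it is unchanged.
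\end{proof}

For a nonzero vector $u$ of a graded space, let $\deg u$ be the least degree in which $u$ has a nonzero component, and let $\bar u$ be that component. We set $\deg0:=\infty$.

\begin{lemma}\label{echelon}
Let $D=\F[b]$, where $b$ has irreducible minimal polynomial $q$ of degree $2$. Let $U$ be a finite-dimensional graded $\F$-vector space. Every $D$-subspace of $D\otimes U$ has a $D$-basis of vectors $z_j=1\otimes u_j+b\otimes v_j$ with $u_j\neq0$ and $\deg u_j\leq\deg v_j$, such that the $\bar u_j$, together with the $\bar v_j$ for $v_j\neq0$, are linearly independent over $\F$.
\end{lemma}

\begin{proof}
Order a homogeneous basis of $U$ by non-decreasing degree. Let $o(u)$ be the index of the first nonzero coordinate of $u$, with $o(0):=\infty$. Gaussian elimination over $D$ gives a basis $(z_j)$ in which the $o(u_j)$ are distinct and $o(u_j)<o(v_j)$.

If $o(v_j)=o(u_k)$, subtract from $z_j$ a suitable $\F$-multiple of
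$$bz_k=-q(0)\otimes v_k+b\otimes\bigl(u_k+(\tr q)v_k\bigr).$$
If $o(v_j)=o(v_k)<\infty$ and $o(u_j)<o(u_k)$, subtract from $z_j$ a suitable $\F$-multiple of $z_k$. Each operation increases $o(v_j)$ and preserves $o(u_j)$, so the process terminates. At the end, the finite values among the $o(u_j)$ and $o(v_j)$ are pairwise distinct, which gives the result.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bal} C.S. Ballantine, Products of idempotent matrices, \emph{Linear Algebra Appl.} 19 (1978).
\bibitem{BTCB} R. Bennett-Tennenhaus, W. Crawley-Boevey, Semilinear clannish algebras, arXiv:2204.12138.
\bibitem{Bon} V.M. Bondarenko, Representations of dihedral groups over a field of characteristic 2, \emph{Mat. Sb.} 96 (1975).
\bibitem{BD} I. Burban, Yu. Drozd, Derived categories of nodal algebras, \emph{J. Algebra} 272 (2004).
\bibitem{CB} W. Crawley-Boevey, Functorial filtrations II: clans and the Gelfand problem, \emph{J. London Math. Soc.} 40 (1989).
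\bibitem{DRR} R. Drnov\v{s}ek, H. Radjavi, P. Rosenthal, A characterization of commutators of idempotents, \emph{Linear Algebra Appl.} 347 (2002).
\bibitem{Hat} C.J. Hattingh, A note on products of quadratic matrices of singular type, arXiv:1902.03584.
\bibitem{MRZ} L.W. Marcoux, H. Radjavi, Y. Zhang, On commutators of square-zero Hilbert space operators, arXiv:2402.15676.
\bibitem{Nak} T. Nakayama, On Frobeniusean algebras II, \emph{Ann. of Math.} 42 (1941).
\bibitem{Nov} N. Novak, Products of square-zero operators, \emph{J. Math. Anal. Appl.} 339 (2008).
\bibitem{Rin} C.M. Ringel, The indecomposable representations of the dihedral 2-groups, \emph{Math. Ann.} 214 (1975).
\bibitem{dSP} C. de Seguins Pazzis, The sum and the product of two quadratic matrices, arXiv:1703.01109.
\bibitem{dSPreg} C. de Seguins Pazzis, The sum and the product of two quadratic matrices: regular cases, \emph{Adv. Appl. Clifford Algebras}.
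\bibitem{dSPsum} C. de Seguins Pazzis, The sum of two quadratic matrices: exceptional cases, \emph{Linear Algebra Appl.}
\bibitem{dSPprod} C. de Seguins Pazzis, The product of two invertible quadratic matrices: exceptional cases, \emph{Linear Algebra Appl.}
\bibitem{Ham} C. de Seguins Pazzis, The free Hamilton algebra, arXiv:2501.15859.
\bibitem{Wang} J.-H. Wang, Factorization of matrices into quadratic ones III, \emph{Linear Algebra Appl.} 240 (1996).
\end{thebibliography}

\end{document}
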